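\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\map}{\mathcal{M}ap}
\newcommand{\po}{\pi_1^{orb}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Maroni Strata and the Fundamental Group of the Trigonal Locus.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolognesi and L\"onne that compares the orbifold fundamental group of the stack $\Tg$ of smooth trigonal curves with those of its Maroni strata. The argument rests on Zariski's theorem on linear sections and on lifting vector fields. It covers a larger range of strata and shows that the kernel is central. One case of the original statement, in genus $4$, is shown to be false. We also prove directly that the monodromy of $\Tg$ is the full mapping class group.
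\end{abstract}

\section{Introduction}

Many moduli spaces are obtained from a linear system by discarding the singular members and dividing by a group. Their topology is then governed by a discriminant complement, as in the classical description of hyperelliptic curves by binary forms. Trigonal curves add a complication. Each lies on a Hirzebruch surface, but the surface varies with the curve, so several linear systems have to be compared.

Bolognesi and L\"onne \cite{BL} made this comparison, using the quotient presentation \cite{BV} of the stack $\Tg$ of smooth complex trigonal curves of genus $g$. Our aim is to reach their conclusions by simpler means. The first concerns the monodromy
\[
\mu_g:\po(\Tg)\longrightarrow \map_g
\]
of the universal curve, which takes values in the mapping class group.

\begin{main}\label{mon}
For $g\ge2$ the image of $\mu_g$ is all of $\map_g$.
\end{main}

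Now let $\Tg^M\subset\Tg$ be the stratum of curves with Maroni invariant $M$, where $0\le 3M\le g+2$ and $M\equiv g \pmod 2$. The main theorem is the following.

\begin{main}\label{maroni}
Let $g\ge5$.
\begin{enumerate}
\item[(i)] If $M\le g/3$, the natural map $\po(\Tg^M)\to\po(\Tg)$ is surjective.
\item[(ii)] If $M<g/3$, its kernel is central and is a quotient of $\ZZ/(M)$.
\end{enumerate}
\end{main}

In \cite{BL} surjectivity and the bound $\ZZ/(M)$ are asserted for $M<g/3-1$. Theorem~\ref{maroni} contains all of those cases except $(g,M)=(4,0)$, and Section~\ref{four} shows that the bound is false in that case. The two theorems together imply that $\Tg^M$ has full monodromy whenever $3M\neq g+2$. For the remaining stratum, \cite{BL} gives a presentation of the fundamental group. That is a separate result, which we do not treat.

\medskip

The study of fundamental groups of discriminant complements goes back to Zariski and to Dolgachev and Libgober \cite{DL}. The comparison in \cite{BL} shows that a general plane section of the discriminant has only nodes and cusps, and counts them. It uses the theorem of Ciliberto and Flamini on branch curves, the Pl\"ucker formulas, irreducibility theorems of Shimada and of Tyomkin, and finally Shimada's theorem on algebraic fibre spaces. We need none of these. An application of the chain rule shows that the plane section moves by an isotopy when the surface is deformed, and the rest is the homotopy sequence of a fibre bundle.

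From \cite{BL} we keep the plan of comparing one linear system with the whole family through linear sections, and the determinant computation that produces $\ZZ/(M)$. Lemma~\ref{net} is a variant of an argument of Kool, Shende and Thomas \cite[Prop.~2.1]{KST}. The lifting of vector fields is the standard method of Ehresmann, Thom and Mather. The topological content of Theorem~\ref{mon} is due to Hilden \cite{Hi}, whose theorem is quoted in \cite{BL}; see also \cite{BW}. Our proof uses the same idea of lifting half twists, arranged so that one construction gives every generator. The monodromy of linear systems on toric surfaces has since been studied in general in \cite{CL,Sa}.

\subsection{Orbifold fundamental groups}

If a connected Lie group $\Gamma$ acts on a connected manifold $X$, the homotopy sequence of the Borel construction gives
\[
\po([X/\Gamma])=\pi_1(X)/\im\pi_1(\Gamma).
\]

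We shall also use the usual consequences of general position. Let $A$ be a proper closed analytic subset of a connected complex manifold $X$. Then $\pi_1(X\setminus A)\to\pi_1(X)$ is surjective, and it is bijective if $A$ has codimension at least $2$. If $A$ is a connected smooth hypersurface, the kernel is normally generated by any \emph{meridian}, that is, the boundary of a disc meeting $A$ once and transversally.

\subsection{The stack of trigonal curves}

We recall the presentation of \cite[Sect.~4 and 5]{BV}. Put $d=g+2$. A $(d+2)\times d$ matrix $\omega$ of linear forms on $\PP^1$, of rank $d$ at every point, defines an exact sequence
\begin{equation}\label{res}
0\to\ko(-1)^d\xrightarrow{\ \omega\ }\ko^{d+2}\to E_\omega\to0 .
\end{equation}
Here $E_\omega\cong\ko(m)\oplus\ko(n)$ with $0\le m\le n$ and $m+n=d$. Set
\[
M=n-m,\qquad c=2m-n=\tfrac12(g+2-3M).
\]
The two hypotheses of Theorem~\ref{maroni} read $c\ge1$ and $c\ge2$.

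Let $\Omega^M$ be the set of matrices with invariant $M$, and let $\Omega$ be the Zariski open set where $c\ge0$. Over $\Omega$ the spaces
\[
V_\omega=H^0(\PP^1,\mathrm{Sym}^3E_\omega\otimes\det E_\omega^*)=H^0(S_\omega,L_\omega)
\]
form a vector bundle $V$. Here $S_\omega=\PP(E_\omega)$ is the Hirzebruch surface $\mathbb F_M$, and $L_\omega$ has class $3\sigma+c\ell$, where $\ell$ is a fibre and $\sigma$ is a section with $\sigma^2=M$.

The group $G=GL_{d+2}\times GL_d$ acts on these data by changing bases in (\ref{res}). Allowing also coordinate changes on $\PP^1$ gives an action of a connected group $\Gamma=(G\times GL_2)/\CC^*$. If $X\subset V$ is the open set of sections defining smooth curves, then $\Tg=[X/\Gamma]$, and $\Tg^M$ is the part over $\Omega^M$.

We work with the manifold $Y=X/\CC^*\subset\PP(V)$, and write $Y^M$ for its part over $\Omega^M$. The fibre $Y_\omega$ is the complement of the discriminant in $|L_\omega|$; it is nonempty and connected. The element $(\lambda I,\lambda I)\in G$ fixes $\omega$ and acts on $V_\omega$ by $\lambda^3\lambda^{-2}=\lambda$. So the loop killed in passing from $X$ to $Y$ already comes from $\Gamma$, and
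\begin{equation}\label{orb}
\po(\Tg)=\pi_1(Y)/\im\pi_1(\Gamma),\qquad
\po(\Tg^M)=\pi_1(Y^M)/\im\pi_1(\Gamma).
\end{equation}

\section{Surjectivity of the monodromy}

Let $H\to S^2$ be the double cover branched at real points $p_1<\dots<p_{2g+2}$. The preimages $c_i$ of the segments $[p_i,p_{i+1}]$ form a chain of simple closed curves. For $1\le i\le 2g$ let $\gamma_i$ be a circle enclosing just $p_i$ and $p_{i+1}$, and let $\gamma_0$ be a circle enclosing just $p_1,\dots,p_4$. Each $\gamma_i$ has two closed lifts to $H$. For $i\ge1$ both are isotopic to $c_i$. The two lifts of $\gamma_0$ bound a regular neighbourhood of $c_1\cup c_2\cup c_3$.

\begin{thm}[Humphries, see {\cite[Thm.~4.14]{FM}}]\label{hum}
The Dehn twists about $c_1,\dots,c_{2g}$ and one lift of $\gamma_0$ generate the mapping class group of $H$.
\end{thm}

Either lift will do, since the covering involution exchanges them and preserves each $c_i$.

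\begin{proof}[Proof of Theorem~\ref{mon}]
Fix an arc $s\subset S^2$ avoiding the $p_j$, and a lift $\tilde s\subset H$. Slit $H$ along $\tilde s$, slit a copy of $S^2$ along $s$, and glue the two crosswise. This gives a triple cover $\pi:C\to S^2$, simply branched at the $p_j$ and at the ends of $s$. The slit sphere is a disc $B$. Thus $C$ is $H$ with the arc $\tilde s$ widened to a disc, which identifies $C$ with $H$ up to isotopy.

Fix $i\in\{0,\dots,2g\}$. After an isotopy avoiding the $p_j$, the circle $\gamma_i$ is the union of $s$ and a second arc $\alpha$ with the same ends. Let $\tilde\gamma_i\subset H$ be its lift containing $\tilde s$. Of the three lifts of $\alpha$ to $C$, one runs along $\tilde\gamma_i$ and one crosses $B$. These two form a simple closed curve $a$ isotopic to $\tilde\gamma_i$. The third is an arc disjoint from $a$.

The preimage of a thin disc around $\alpha$ is therefore an annulus with core $a$, together with a disc. The half twist $\tau$ about $\alpha$ lifts to a homeomorphism $\tilde\tau$ of $C$ supported in this preimage. It is a Dehn twist on the annulus, and on the disc it is isotopic to the identity relative to the boundary. Hence $\tilde\tau$ represents the Dehn twist about $\tilde\gamma_i$.

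Choose an isotopy $\tau_t$ of $S^2$ from the identity to $\tau$. By Riemann's existence theorem the covers $\tau_t\circ\pi$ form a path in the Hurwitz space of simple triple covers. Since $\tau\circ\pi=\pi\circ\tilde\tau$, the path is closed, and the family of curves over it is the mapping torus of $\tilde\tau$. Its image in $\Tg$ has monodromy $\tilde\tau^{\pm1}$. So the image of $\mu_g$ contains all the generators of Theorem~\ref{hum}.
\end{proof}

\section{Hirzebruch surfaces and their discriminant complements}

This section proves Theorem~\ref{maroni}, and does not use Theorem~\ref{mon}. The main step is that $\pi_1(Y_\omega)\to\pi_1(Y)$ is bijective when $c\ge2$. We first show that $\pi_1(Y_\omega)$ does not change when such an $\omega$ is moved slightly. It then suffices to treat general $\omega$.

Pencils and nets are handled together: throughout, $r$ is $1$ or $2$.

\subsection{Singular members of a general pencil or net}

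Fix $\omega\in\Omega$ with $c\ge r$, and write $S=S_\omega$ and $L=L_\omega$.

\begin{lemma}\label{ample}
The restriction $V_\omega\to H^0(L|_W)$ is surjective for every subscheme $W\subset S$ of length at most $r+1$.
\end{lemma}

\begin{proof}
The class of $L$ is the sum of $r(\sigma+\ell)$ and $(3-r)\sigma+(c-r)\ell$. The first summand has the stated property, because $\sigma+\ell$ is very ample and subschemes of length at most $r+1$ in a projective space impose independent conditions on forms of degree $r$. The second summand has no base points, so we can multiply by one of its sections that has no zero on $W$.
\end{proof}

For $0\ne f\in V_\omega$ let $Z(f)\subset S$ be the singular scheme of the curve $f=0$. In local coordinates $x,y$ its ideal is $(f,f_x,f_y)$.

\begin{lemma}\label{net}
Let $\Lambda\subset V_\omega$ be a general subspace of dimension $r+1$. For every nonzero $f\in\Lambda$, the scheme $Z(f)$ is finite and $\Lambda\to H^0(L|_{Z(f)})$ is surjective.
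\end{lemma}

\begin{proof}
Up to isomorphism there are finitely many schemes $W$ of length at most $r+1\le3$. For each of them, the pairs consisting of $[f]\in\PP(V_\omega)$ and an embedding $W\hookrightarrow Z(f)$ form an algebraic set. Partition these sets into finitely many smooth varieties $I$. By generic transversality \cite{Kl}, a general $\PP(\Lambda)$ is transverse to all the projections $I\to\PP(V_\omega)$.

Consider a holomorphic arc in $I$ through a pair $W\hookrightarrow Z(f)$. At each point of $W$ it is given by sections $f_t$ and elements $x_t,y_t$ of the local algebra of $W$, with $f_t(x_t,y_t)=0$. Differentiation at $t=0$ gives
\[
\dot f+f_x\,\dot x+f_y\,\dot y=0\quad\text{on }W.
\]
Since $f_x$ and $f_y$ vanish on $W$, so does $\dot f$.

For $f\in\Lambda$, transversality therefore implies that $V_\omega$ is spanned by $\Lambda$ and the sections vanishing on $W$. By Lemma~\ref{ample}, the map $\Lambda\to H^0(L|_W)$ is surjective. Its kernel contains $f$, so $W$ has length at most $r$. Thus $Z(f)$ has no subscheme of length $r+1$. It is therefore finite of length at most $r$, and we may take $W=Z(f)$.
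\end{proof}

\subsection{Moving a linear section}

We use the following classical theorem.

\begin{thm}[Zariski \cite{Za}, see also \cite{HL}]\label{zar}
Let $D\subset\PP^N$ be a proper algebraic subset and $\PP^r\subset\PP^N$ a general linear subspace. Then $\pi_1(\PP^r\setminus D)\to\pi_1(\PP^N\setminus D)$ is surjective for $r=1$ and bijective for $r=2$.
\end{thm}

\begin{prop}\label{local}
Let $\omega\in\Omega$ have $c\ge r$. There are a ball $U\subset\Omega$ around $\omega$, a connected manifold $K$, and maps $\phi_u:K\to Y_u$ depending smoothly on $u\in U$, such that every $\phi_u$ is surjective on $\pi_1$ if $r=1$, and bijective on $\pi_1$ if $r=2$.
\end{prop}

\begin{proof}
Let $T\to\Omega$ be the Grassmann bundle of $(r+1)$-dimensional subspaces of $V$, and let $t_0=(\omega,\Lambda)$ with $\Lambda$ as in Lemma~\ref{net}. Let $P\to T$ be the tautological $\PP^r$-bundle. A point $w\in P$ is a curve $C_w$ on one of the surfaces $S_u$. These surfaces form a smooth proper family $\mathcal S\to P$. We write $F$ for a local equation of the universal curve in $\mathcal S$, and $D\subset P$ for the closed set of singular curves. We show that the pair $(P,D)$ is trivial over a neighbourhood of $t_0$.

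Call a smooth vector field $v$ on an open set of $P$ \emph{admissible} if, near each singular point of each of the corresponding curves, it has a lift $\tilde v$ to $\mathcal S$ with $\tilde vF=hF$ for some smooth function $h$. The flow of $\tilde v$ takes fibres to fibres and multiplies $F$ by a unit, so it takes singular points of curves to singular points of curves. The set of times at which an integral curve of $v$ lies in $D$ is thus open as well as closed. Hence admissible fields preserve $D$. They can also be glued by partitions of unity on $P$.

We claim that the coordinate fields of $T$ have admissible lifts near every $w\in P_{t_0}$. If $C_w$ is smooth, any lifts will do. Otherwise choose coordinates $(t,z)$ centred at $w$ in which
\[
F=f_0+z_1f_1+\dots+z_rf_r,
\]
where the $f_j$ depend holomorphically on $t$ and form a basis of $\Lambda$ at $t=0$. Put
\[
R=\bigoplus\CC\{t,z,x,y\}/(F,F_x,F_y),
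\]
with one summand for each singular point of $C_w$. By Lemma~\ref{net}, the derivatives $F_{z_j}=f_j$ for $1\le j\le r$ span $R/(t,z)R=H^0(L|_{Z(f_0)})$. By the Weierstrass preparation theorem $R$ is then a finite $\CC\{t,z\}$-module, and by Nakayama's lemma the $F_{z_j}$ generate it. So for each $i$ there are functions $a_j(t,z)$ such that, near every singular point of $C_w$,
\[
F_{t_i}+\sum_j a_j(t,z)F_{z_j}+\xi F_x+\eta F_y=hF
\]
with holomorphic $\xi,\eta,h$. By properness, all singular points of nearby curves lie in these neighbourhoods. The real and imaginary parts of $\partial_{t_i}+\sum a_j\partial_{z_j}$ are therefore admissible, which proves the claim.

Glue these lifts along the compact fibre $P_{t_0}$ and compose their flows. This trivializes $(P,D)$ over a neighbourhood $U\times U'$ of $t_0$, where $U$ is a ball in $\Omega$ and $U'$ is a ball in the Grassmannian. With $K=\PP(\Lambda)\cap Y_\omega$ we obtain a smooth family of maps
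\[
\phi_{u,\Lambda'}:\ K\xrightarrow{\ \sim\ }\PP(\Lambda')\cap Y_u\hookrightarrow Y_u,
\qquad (u,\Lambda')\in U\times U'.
\]
Set $\phi_u=\phi_{u,\Lambda}$. For fixed $u$ it is homotopic to every $\phi_{u,\Lambda'}$, and the open set $U'$ contains a subspace $\Lambda'$ that is general for the discriminant in $|L_u|$. Theorem~\ref{zar} finishes the proof.
\end{proof}

\subsection{The strata of matrices as homogeneous spaces}

\begin{lemma}\label{orbit}
The set $\Omega^M$ is a single $G$-orbit, of codimension $\max(M-1,0)$ in the space of all matrices. Moreover $\pi_1(\Omega^M)\cong\ZZ/(M)$ and $\pi_2(\Omega^M)=0$.
\end{lemma}

\begin{proof}
The sequence (\ref{res}) identifies $\CC^{d+2}$ with $H^0(E_\omega)$ and $\CC^d$ with $H^0(E_\omega(-1))$. Every isomorphism between two cokernels thus lifts uniquely to the resolutions, and $\Omega^M=G/\Aut E_\omega$. The dimension of $G$ exceeds that of the matrix space by $4$. The dimension of $\Aut E_\omega$ is $4$ if $M=0$ and $M+3$ otherwise. This gives the codimension.

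The group $\Aut E_\omega$ is connected and $\pi_2(G)=0$. So $\pi_2(\Omega^M)$ and $\pi_1(\Omega^M)$ are the kernel and cokernel of
\[
\pi_1(\Aut E_\omega)\longrightarrow\pi_1(G)=\ZZ^2 .
\]
Taking determinants, we see that the loops scaling $\ko(m)$ and $\ko(n)$ map to
\[
(m+1,m)\qquad\text{and}\qquad(n+1,n)=(m+1,m)+M(1,1).
\]
If $M>0$, these two loops are a basis of $\pi_1(\Aut E_\omega)$. If $M=0$, then $\Aut E_\omega=GL_2$ and the first loop alone is a basis. Since $(m+1,m)$ and $(1,1)$ are a basis of $\ZZ^2$, in both cases the map is injective with cokernel $\ZZ/(M)$.
\end{proof}

The map $Y^M\to\Omega^M$ is equivariant onto a homogeneous space, so it is a fibre bundle. For $\omega\in\Omega^M$ its homotopy sequence reads
\begin{equation}\label{seq}
1\to\pi_1(Y_\omega)\to\pi_1(Y^M)\to\ZZ/(M)\to1 .
\end{equation}

\subsection{Varying the Maroni invariant}

\begin{prop}\label{generic}
If $g\ge5$ and $u$ lies in the open stratum of $\Omega$, then $\pi_1(Y_u)\to\pi_1(Y)$ is bijective.
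\end{prop}

\begin{proof}
By homogeneity it suffices to treat one such $u$. If $g$ is odd, the open stratum is $\Omega^1$ and its complement has codimension at least $2$. Then (\ref{seq}) gives $\pi_1(Y_u)=\pi_1(Y^1)=\pi_1(Y)$.

Let $g$ be even. The strata with $M\ge4$ have codimension at least $3$, so $\pi_1(Y)=\pi_1(Y^0\cup Y^2)$. Dropping rank at a given point of $\PP^1$ is a condition of codimension $3$ on a matrix, so dropping rank somewhere has codimension at least $2$. Hence $\Omega^0\cup\Omega^2$ is an affine space minus a set of codimension at least $2$, and is simply connected. It follows that a meridian of the connected hypersurface $\Omega^2$ generates $\pi_1(\Omega^0)=\ZZ$.

On $\Omega^2$ we have $c=(g-4)/2\ge1$. Apply Proposition~\ref{local} with $r=1$ at a point $\omega\in\Omega^2$. Choose a small disc $\Delta\subset U$ transverse to $\Omega^2$ at $\omega$, and points $u\in\partial\Delta$ and $k\in K$. We get a map
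\[
\phi:K\times\partial\Delta\to Y^0 .
\]
The loop $\beta=\phi(\{k\}\times\partial\Delta)$ is a meridian of the connected hypersurface $Y^2$, and it projects to a generator of $\pi_1(\Omega^0)$. It commutes with the image of $\pi_1(K)$, which is all of $\pi_1(Y_u)$. By (\ref{seq}),
\[
\pi_1(Y^0)=\pi_1(Y_u)\times\langle\beta\rangle .
\]
The group $\pi_1(Y^0\cup Y^2)$ is obtained by killing $\beta$, so it equals $\pi_1(Y_u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{maroni}}

Let $\omega\in\Omega^M$. Apply Proposition~\ref{local}, with $r=1$ in case (i) and $r=2$ in case (ii), and choose $u\in U$ in the open stratum. The maps $\phi_\omega$ and $\phi_u$ are homotopic as maps to $Y$. By Proposition~\ref{generic}, the composition
\[
\pi_1(Y_\omega)\longrightarrow\pi_1(Y^M)\xrightarrow{\ j\ }\pi_1(Y)
\]
is therefore surjective in case (i) and bijective in case (ii). In particular $j$ is surjective, and (\ref{orb}) gives (i).

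In case (ii) the normal subgroups $\pi_1(Y_\omega)$ and $\ker j$ are complementary, so
\[
\pi_1(Y^M)=\pi_1(Y_\omega)\times\ker j .
\]
By (\ref{seq}) we have $\ker j\cong\ZZ/(M)$. Being an abelian direct factor, it is central. By (\ref{orb}), the kernel of $\po(\Tg^M)\to\po(\Tg)$ is the image of $\ker j$. This proves (ii). \qed

\begin{cor}
If $g\ge2$ and $3M\ne g+2$, the monodromy $\po(\Tg^M)\to\map_g$ is surjective.
\end{cor}

\begin{proof}
By parity $3M\le g$. The map $\po(\Tg^M)\to\po(\Tg)$ is surjective by Theorem~\ref{maroni} if $g\ge5$, and because the stratum is open and dense if $g\le4$. Now apply Theorem~\ref{mon}.
\end{proof}

\section{The exception in genus four}\label{four}

For $g=4$ we have $c=0$ on the hypersurface $\Omega^2$, and the proof of Proposition~\ref{generic} does not apply. This genus is also excluded in \cite[Prop.~3.4]{BL}, though not in the theorem deduced from it. The exclusion is necessary.

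\begin{prop}
The kernel of the surjection $\po(\mathcal T_4^0)\to\po(\mathcal T_4)$ is not cyclic.
\end{prop}

\begin{proof}
Let $\widetilde Y\to Y$ be the covering that parametrizes symplectic bases of the first integral homology of the curves. It is connected by Theorem~\ref{mon}. The $136$ even theta constants are holomorphic functions on $\widetilde Y$.

A trigonal curve of genus $4$ is not hyperelliptic, and its canonical model lies on a unique quadric, whose rulings cut out its pencils of degree $3$. By Riemann's theorem, the vanishing even theta constants correspond to the pencils $A$ of degree $3$ with $2A$ canonical. So none vanishes if the quadric is smooth ($M=0$), and exactly one vanishes if it is a cone ($M=2$). Since $Sp_8(\ZZ)$ is transitive on even characteristics, each of the $136$ functions has a zero.

Let $N$ be the kernel of $\pi_1(Y^0)\to\pi_1(Y)$. Its elements lift to closed loops in $\widetilde Y$, so the winding numbers of the theta constants define a homomorphism $N\to\ZZ^{136}$. Small loops around the zero sets show that the image contains a nonzero multiple of every basis vector. Hence $N$ cannot be generated by fewer than $136$ elements.

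By (\ref{orb}), the kernel in the statement is $N/(N\cap\im\pi_1(\Gamma))$. Since $\pi_1(\Gamma)$ is a quotient of $\ZZ^3$, the group $N$ would be generated by four elements if this kernel were cyclic.
\end{proof}

\begin{thebibliography}{KST}

\bibitem[BW]{BW} J.~Birman, B.~Wajnryb, \emph{3-fold branched coverings and the mapping class group of a surface}, Lecture Notes in Math. 1167, Springer, 1985, 24--46.

\bibitem[BL]{BL} M.~Bolognesi, M.~L\"onne, \emph{Mapping class groups of trigonal loci}, arXiv:1403.7399. Statements and numbering are cited from the arXiv text.

\bibitem[BV]{BV} M.~Bolognesi, A.~Vistoli, \emph{Stacks of trigonal curves}, Trans. Amer. Math. Soc. 364 (2012), 3365--3393.

\bibitem[CL]{CL} R.~Cr\'etois, L.~Lang, \emph{The vanishing cycles of curves in toric surfaces I, II}, arXiv:1701.00608 and arXiv:1706.07252.

\bibitem[DL]{DL} I.~Dolgachev, A.~Libgober, \emph{On the fundamental group of the complement to a discriminant variety}, Lecture Notes in Math. 862, Springer, 1981, 1--25.

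\bibitem[FM]{FM} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[HL]{HL} H.~Hamm, L\^e D\~ung Tr\'ang, \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 317--355.

\bibitem[Hi]{Hi} H.~Hilden, \emph{Three-fold branched coverings of $S^3$}, Amer. J. Math. 98 (1976), 989--997.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[KST]{KST} M.~Kool, V.~Shende, R.~Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011), 397--406.

\bibitem[Sa]{Sa} N.~Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. 216 (2019), 153--213.

\bibitem[Za]{Za} O.~Zariski, \emph{A theorem on the Poincar\'e group of an algebraic hypersurface}, Ann. of Math. 38 (1937), 131--141.

\end{thebibliography}

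\end{document}
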